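\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}

\newtheorem{pbm}[theorem]{Open Problem}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Superlinear triangulations of\\ convex 3-polytopes in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every convex $3$-polytope with $n$ vertices in general position has a triangulation with at least $cn\log\log n$ tetrahedra, for an absolute constant $c>0$. This is close to best possible: we construct such polytopes in which every triangulation has at most $6n\lceil\log n\rceil$ tetrahedra. For points in convex position, this solves the MinMax triangulation problem of Edelsbrunner, Preparata and West up to a logarithmic factor and shows that its answer is not linear. We also prove that the largest triangulation of a combinatorial $d$-cube has size $2^{d^2/2-\Theta(d\log d)}$, which answers a question of De Loera, Santos and Takeuchi.
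\end{abstract}

\section{Introduction}

Let $P$ be a finite set that affinely spans $\R^d$. A {\em dissection} of $P$ is a family of $d$-simplices with vertices in $P$ that have disjoint interiors and cover $\conv(P)$. It is a {\em triangulation} if its simplices meet face to face, and its {\em size} is the number of simplices. We write $T(P)$ for the maximal size of a triangulation. A set in $\R^3$ is in {\em general position} if no four of its points are coplanar. For the vertices of a polytope in general position every dissection is a triangulation, because a mismatch requires four coplanar vertices \cite[Section 3]{dst}. Logarithms are to base $2$.

De Loera, Santos and Takeuchi \cite{dst} studied maximal triangulations and dissections of convex polytopes, and showed that their size depends strongly on the coordinates. For a $3$-polytope with $n$ vertices, $T(P)$ can be quadratic, as for prisms, or equal to $n-3$, as for pyramids. The pyramid is very degenerate, and one may ask how small $T(P)$ can be in general position. This is the MinMax triangulation problem, posed in 1990 for arbitrary point sets by Edelsbrunner, Preparata and West \cite{epw}. Brass \cite{brass} perturbed a cubic lattice to obtain sets with $T(P)=O(n^{5/3})$; these sets are not in convex position. Aichholzer, Fabila-Monroy, Hackl, Huemer and Urrutia \cite{afhhu} proved that $T(P)\ge 3n+\Omega(\log n)$ always holds. To our knowledge no superlinear lower bound was known, even for polytopes. Our main result determines the answer for polytopes up to a logarithmic factor.

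\begin{theorem}\label{main}
\begin{enumerate}
\item There is a constant $c>0$ such that every convex $3$-polytope with $n\ge4$ vertices in general position has a triangulation of size at least $cn\log\log n$ $($Proposition \ref{lower}\/$)$.
\item For every $n\ge4$ there is a convex $3$-polytope with $n$ vertices in general position whose vertices span at most $6n\lceil\log n\rceil$ tetrahedra with pairwise disjoint interiors. In particular, this bounds the size of all its triangulations $($Proposition \ref{upper}\/$)$.
\end{enumerate}
\end{theorem}

The two parts are proved in Sections \ref{seclower} and \ref{secupper}. For the first, we find a linear number of tetrahedra on only $n^{1-\Omega(1)}$ of the vertices, and then recurse on the remaining ones. These tetrahedra join two paths, as in the classical quadratic triangulation of points on two skew lines. The paths come from the Erd\H{o}s--Szekeres argument, as do the mutually avoiding planar sets of \cite{crossing}. The recursion can afford to lose only a constant factor in the number of tetrahedra, and most of the work goes into ensuring this. The polytopes of the second part use a recursive splitting by parity, in the spirit of Horton sets \cite{horton}.

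In the last section we turn to cubes. Let $f(d)$ be the maximal size of a triangulation of a polytope combinatorially equivalent to the $d$-cube. It was shown in \cite{dst} that $f(d)\ge1.031^d\,d!$ for $d\ge3$, and the authors asked whether $f(d)\le c^d\,d!$ for some constant $c$. The answer is no. On a logarithmic scale, cubes reach the bound that holds for arbitrary polytopes with $2^d$ vertices.

\begin{theorem}\label{cubes}
As $d\to\infty$,
$$\frac{d^2}{2}-2d\log d-O(d)\ \le\ \log f(d)\ \le\ \frac{d^2}{2}-\frac d2\log d+O(d).$$
The same bounds hold for dissections $($Propositions \ref{cubelower} and \ref{cubeupper}\/$)$.
\end{theorem}

\section{Large triangulations of $\mathbf 3$-polytopes}\label{seclower}

Throughout this section $P$ is the vertex set of a convex $3$-polytope, it is in general position, and $|P|=n$. We put $T(Q)=0$ if $|Q|<4$. The function $T$ is monotone under inclusion, since a triangulation can be extended by placing further points. See \cite{drs} for placing and for regular subdivisions.

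\begin{lemma}\label{cells}
Let $\psi_1,\dots,\psi_m$ be distinct affine functions with pointwise maximum $\psi$, and let $P_i\subseteq P$ be a set on which $\psi=\psi_i$. Then $T(P)\ge\sum_i T(P_i)$. In particular, $T$ is superadditive when $P$ is cut by a plane.
\end{lemma}
\begin{proof}
In the regular subdivision with heights $\psi(p)$, the sets $P_i$ with at least four points lie in distinct $3$-cells. All facets of all cells are triangles, so the cells can be triangulated independently.
\end{proof}

A {\em $k$-join} is a pair of sequences $a_1,\dots,a_k$ and $b_1,\dots,b_k$ in $P$, with disjoint convex hulls, such that the $(k-1)^2$ tetrahedra $a_ia_{i+1}b_jb_{j+1}$ all have the same orientation, say positive.

\begin{lemma}\label{join}
If $H$ is the set of points of a $k$-join, then $T(H)\ge(k-1)^2$.
\end{lemma}
\begin{proof}
A line through two of the $b_j$ meets $\conv(P)$ only in the segment between them, so it misses the convex hull of the $a_i$. Rotation about this line therefore orders the $a_i$ linearly, within an angle less than $\pi$. The same holds with the roles exchanged. Hence $a_ia_{i'}b_jb_{j'}$ is positive whenever $i<i'$ and $j<j'$. Put
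$$C_1=\conv(a_1,\dots,a_k,b_1,b_k),\qquad C_2=\conv(a_1,a_k,b_1,\dots,b_k),$$
and let $\Delta$ be the tetrahedron $a_1a_kb_1b_k$. Two of the four half-spaces that define $\Delta$ contain $C_1$, and the other two contain $C_2$. So $C_1\cap C_2=\Delta$.

For $1<i,j<k$, the edge $a_ib_j$ is surrounded by four tetrahedra of the join, so it is not on the boundary of $\conv(H)$. Thus every facet of $\conv(H)$ lies in $C_1$ or in $C_2$. Coning the facets to a point of $\Delta$ gives $\conv(H)=C_1\cup C_2$.

Next we extend the fan of tetrahedra $a_ia_{i+1}b_1b_k$ to a triangulation of $C_1$, using Lawson's flips \cite{lawson}. Send $b_k$ to vertical infinity by a projective map. The other vertices of $C_1$ then lie on its lower hull, and the triangles $b_1a_ia_{i+1}$ project to a planar fan that uses all of them. Complete this fan to a planar triangulation, lift it to a surface, and cone the surface to $b_k$.

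Suppose that the surface is not locally convex at some edge. The two adjacent triangles project to a convex quadrilateral, for otherwise one of their vertices would lie above the triangle spanned by the other three. Flip the edge. This lowers the surface and adds one tetrahedron. After finitely many flips the surface is the lower hull. In the same way, the fan $a_1a_kb_jb_{j+1}$ extends to a triangulation of $C_2$.

Remove the two fans from these triangulations and add the tetrahedra of the join. The join of the closed polygons $a_1\cdots a_ka_1$ and $b_1\cdots b_kb_1$ is a $3$-cycle, so its signed multiplicity is zero at a generic point. In other words, the tetrahedra of the $k$-join together with $\Delta$ cover a generic point as often as the two fans do. The new family therefore has multiplicity $1_{C_1}+1_{C_2}-1_\Delta=1_{\conv(H)}$. It is a dissection, hence a triangulation.
\end{proof}

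To find joins we use homogeneous coordinates. Regard each $p\in P$ as a vector of $\R^4$, and fix a linear functional $L_p$ with $L_p(p)=0$ and $L_p(q)>0$ for all other $q\in P$. We may rescale each $p$ and each $L_p$ by a positive number, and we may change linear coordinates.

A pair $(A,B)$ of subsets of $P$ is {\em $\eps$-flat} if there are coordinates $(x,y,z,w)$ in which, after rescaling, every $a\in A$ satisfies
$$a=(x_a,y_a,z_a,1),\qquad L_a=z+\alpha_ax+\beta_ay+\gamma_aw,$$
with the six numbers $x_a,y_a,z_a,\alpha_a,\beta_a,\gamma_a$ in $[-\eps,\eps]$, and every $b\in B$ satisfies the same with $z$ and $w$ interchanged. For $a,a'\in A$, the inequalities $L_a(a')\ge0$ and $L_{a'}(a)\ge0$ give
\begin{equation}\label{lip}
|z_a-z_{a'}|\le\eps\,(|x_a-x_{a'}|+|y_a-y_{a'}|),
\end{equation}
and similarly in $B$. The pair is {\em narrow} if moreover $|y_p-y_{p'}|\le|x_p-x_{p'}|$ whenever $p,p'$ both lie in $A$ or both lie in $B$.

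We need Matou\v{s}ek's fractional Helly theorem \cite{mathelly}. Suppose we are given $N$ semialgebraic subsets of $\R^D$ of bounded description complexity, and a fraction $\alpha>0$ of their $(D+1)$-tuples have a common point. Then some point lies in $\beta N$ of the sets, where $\beta>0$ depends only on $\alpha$, $D$ and the complexity.

\begin{lemma}\label{flat}
For every $0<\eps<1$ there is $c>0$ such that, for large $n$, the set $P$ contains an $\eps$-flat pair with $|A|,|B|\ge cn$.
\end{lemma}
\begin{proof}
It suffices to find $N=N(\eps)$ such that any $N$ points of $P$ contain an $\eps$-flat pair with $|A|=|B|=17$. Indeed, for $a,b\in P$ consider the coordinate systems in which $(\{a\},\{b\})$ is $\eps$-flat. They form a semialgebraic subset of $\R^{16}$ of bounded complexity. By averaging over $N$-subsets of $P$, a positive fraction of the $17$-tuples of these sets intersect. So one coordinate system serves $\Omega(n^2)$ pairs $(a,b)$, which proves the lemma.

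Number the $N$ points and put $M(i,j)=L_{p_i}(p_j)$. This matrix has rank at most $4$, zero diagonal, and positive entries elsewhere. For $i<i'$ and $j<j'$ consider the ratio $M(i,j)M(i',j')/(M(i,j')M(i',j))$. If it exceeded $5!=120$ throughout a positive $5\times5$ submatrix, one term of the determinant would outweigh all the others, which is impossible. For the same reason it cannot be less than $1/120$ throughout. By Ramsey's theorem for $4$-tuples, we may pass to an index set, as large as we wish, on which
\begin{equation}\label{ratio}
M(i,j)M(i',j')\le120\,M(i,j')M(i',j)
\end{equation}
whenever $i$ and $i'$ both precede, or both follow, $j$ and $j'$.

By duality for the assignment problem, we can rescale so that all $M(i,j)\le1$ and $M(i,\pi(i))=1$ for some permutation $\pi$. Take as basis four of the $p_i$ whose determinant has maximal absolute value. Then all coordinates of all $p_i$ and $L_{p_i}$ lie in $[-1,1]$. Cut $[-1,1]^8$ into cubes of small side $\theta<1/4000$, and group the indices into classes according to the cube containing $(p_i,L_{p_i})$. On a product of two classes, $M$ varies by at most $8\theta$. In particular, $M\le8\theta$ within a class.

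The arcs $i\to\pi(i)$ form a digraph on the classes in which each indegree equals the corresponding outdegree. Decompose it into simple cycles. If $N$ is large, one cycle of classes occurs at least $17$ times. Each class on it has at least $17$ elements, and $M\ge1/2$ on $X\times Y$ for each of its arcs $X\to Y$. Give the classes on this cycle distinct non-integer marks $m(X)$, so that $X$ has elements on both sides of $m(X)$.

The marks cannot be monotone along two consecutive arcs $W\to X\to Y$. Otherwise, choose $i\in W$ and $i'\in X$ on one side of $m(X)$, and $j\in X$ and $j'\in Y$ on the other. Then (\ref{ratio}) gives $1/4\le960\theta$, which is false.

Now take an arc $X\to Y$ minimizing $|m(X)-m(Y)|$, with neighbors $W\to X$ and $Y\to Z$. By symmetry assume $m(X)<m(Y)$. Then
$$m(Z)\le m(X)<m(Y)\le m(W).$$
Choose $i\in W$ and $i'\in Y$ above $m(Y)$, and $j\in X$ and $j'\in Z$ below $m(X)$. By (\ref{ratio}), $M(i',j)\ge1/480$.

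We have found points $a\in X$ and $b\in Y$ with $L_a(b)\ge1/2$ and $L_b(a)\ge1/480$. Take a new basis consisting of an orthonormal basis of $\ker L_a\cap\ker L_b$, followed by $b$ and $a$. This change of basis and its inverse have norm bounded by an absolute constant. So $(X,Y)$ is $O(\theta)$-flat, and it remains to take $\theta$ small enough.
\end{proof}

\begin{lemma}\label{narrow}
Let $\eps>0$ and let $n$ be large. By successive plane cuts, $P$ can be divided into $m$ parts, at least half of which contain a narrow $\eps$-flat pair with $|A|=|B|=r$. Here $r=\Theta(n^{1/41})$ and $m=\Theta(n/r)$.
\end{lemma}
\begin{proof}
Put $\eta=1/10$. By Lemma \ref{flat} there is an $\eta$-flat pair $(A,B)$ with $|A|=|B|=4^jr=\Theta(n)$, where $r=2^{\lfloor j/20\rfloor}$. We bisect both sets $2j$ times, alternating planes of the forms $x=\lambda w+\mu z$ and $y=\lambda w+\mu z$.

A bisecting plane of the first form comes from a fixed point in $[-2\eta,2\eta]^2$ of the continuous map
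$$(\lambda,\mu)\mapsto(\text{median of }x-\mu z\text{ on }A,\ \text{median of }x-\lambda w\text{ on }B).$$
The second form is treated likewise. At most three points of $P$ lie on the plane, and a small perturbation sends them to whichever sides we wish.

For a subset of $A$ or of $B$, let $\omega$ be the sum of its widths in $x$ and in $y$. By (\ref{lip}), after a cut of the first form the $x$-ranges of the two halves overlap by at most $2\eta^2\omega$, and similarly for the second form. After one cut of each form, the four values of $\omega$ therefore add up to at most $(2+9\eta^2)\omega\le3\omega$. Hence in at least half of the final $m=4^j$ parts, both sets have $\omega\le2(3/4)^j\le r^{-5}$.

Consider such a part, with sets $A'$ and $B'$. Replace the last two basis vectors by a point of $B'$ and a point of $A'$, and rescale. For $a\in A'$ we now have $x_a,y_a,z_a=O(r^{-5})$ and $\alpha_a,\beta_a=O(1)$. Since $L_a(a)=0$, also $\gamma_a=O(r^{-5})$. The same holds in $B'$.

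There are fewer than $r^2$ pairs inside $A'$ and $B'$. So we can rotate the $(x,y)$-plane to make $|y_p-y_{p'}|\le r^2|x_p-x_{p'}|$ for all of them. Finally, multiply $x$ by $r^4$ and $y$ by $r^2$. The pair becomes narrow and $O(1/r)$-flat.
\end{proof}

The next lemma is the heart of the proof. It uses two standard results about $r$ points in $\R^D$. First, they have a {\em centerpoint}: a point of their convex hull such that every closed half-space containing it contains at least $r/(D+1)$ of them. Second, by Matou\v{s}ek's partition theorem \cite{matpart}, for $2\le s<r$ they can be split into classes of sizes between $s$ and $2s$, each contained in a relatively open simplex, so that every hyperplane crosses $O((r/s)^{1-1/D})$ of these simplices. Here {\em crosses} means meets without containing. Our use of this theorem is modeled on regularity lemmas for semialgebraic graphs \cite{fps}.

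\begin{lemma}\label{local}
There are absolute constants $\eps,c>0$ such that, for large $r$, every narrow $\eps$-flat pair with $|A|=|B|=r$ contains a $k$-join with $k\ge c\sqrt r$.
\end{lemma}
\begin{proof}
The plane $z=w$ separates $A$ from $B$. We represent oriented lines by elements of $\Lambda^2\R^4$, with the symmetric bilinear form
$$\langle p\wedge p',\,q\wedge q'\rangle=-\det(p,p',q,q').$$
An {\em $A$-line of slope $s$} is a positive multiple of $a\wedge(1,s,\sigma,0)$ with $a\in A$, $|s|\le3$ and $|\sigma|\le4\eps$. A {\em $B$-line} is defined in the same way from $b\wedge(1,s,0,\sigma)$. An {\em edge} of $A$ is $a\wedge a'$ with $x_a<x_{a'}$. By narrowness and (\ref{lip}), it is an $A$-line of slope in $[-1,1]$. The same applies to $B$.

For $s\in\R$, the {\em tangent} of slope $s$ at $a\in A$ is
$$\ell_a(s)=a\wedge(1,s,-\alpha_a-\beta_as,0)=g_a+sh_a.$$
Define $\ell_b(s)=g_b+sh_b$ for $b\in B$ analogously. Up to errors $O(\eps)$, the $g$'s and $h$'s equal those of the model case $\eps=0$. In that case we write the tangents as $\ell_A(s)$ and $\ell_B(s)$, and they satisfy $\langle\ell_A(s),\ell_B(s')\rangle=s-s'$. Consequently $\langle\ell_a(s),f\rangle$ increases with $s$ for every $B$-line $f$, and $\langle e,\ell_b(s)\rangle$ decreases with $s$ for every $A$-line $e$.

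\smallskip
{\em Step 1: a field of slopes colors the edges.} A {\em field} assigns a slope $s_p\in[-3,3]$ to each $p\in A\cup B$. Let $a\wedge a'$ be an edge of $A$, and work in the chart $w=1$. The planes $L_a=0$ and $L_{a'}=0$ meet in a line whose projection to the $(x,y)$-plane separates $a$ from $a'$. Let $q$ run over the part of this line with $x_a<x_q<x_{a'}$. Then $a\wedge q$ and $q\wedge a'$ are positive multiples of tangents $\ell_a(s)$ and $\ell_{a'}(s')$. If the projection of $q$ lies at signed height $u$ above that of $aa'$, measured in the $y$-direction, then
$$s-s'=\frac{u}{x_q-x_a}+\frac{u}{x_{a'}-x_q}.$$
As $q$ moves, this is strictly monotone and takes all real values. So there is a unique $q$ with $s-s_a=s'-s_{a'}$, and it depends continuously on the field.

Call the edge {\em up} if this common difference is $\ge0$, and {\em down} if it is $\le0$. Color the edges of $B$ in the same way. The slope of the edge lies between $s$ and $s'$. Hence all edges are up if all $s_p<-1$, and all are down if all $s_p>1$. We claim the following.

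\smallskip
\noindent$(\ast)$\ {\em Let $A'\subseteq A$ and $B'\subseteq B$. If $\langle\ell_a(s_a),\ell_b(s_b)\rangle\ge0$ on $A'\times B'$, then $\langle e,f\rangle\ge0$ for every up edge $e$ of $A'$ and every down edge $f$ of $B'$. The same holds with both inequalities reversed and the two colors exchanged.}
\smallskip

To prove this, let $e=a\wedge a'$ be up, and let $f$ be any $B$-line that pairs nonnegatively with $\ell_a(s_a)$ and $\ell_{a'}(s_{a'})$. Then $f$ pairs nonnegatively with $a\wedge q$ and $q\wedge a'$. By Cramer's rule, the vector
$$\langle q\wedge a',f\rangle\,a-\langle e,f\rangle\,q+\langle a\wedge q,f\rangle\,a'$$
lies on $f$. So if $\langle e,f\rangle<0$, then $f$ meets the triangle $aqa'$.

The points of this triangle satisfy $w=1$, $|x|\le\eps$ and $|z|=O(\eps)(1+|y|)$. For a point $\lambda b+\mu(1,s,0,\sigma)$ of $f$, the bound on $x$ gives $|\mu|\le\eps(1+|\lambda|)$. Then $|y|\le4\eps(1+|\lambda|)$, and the bound on $z=\lambda$ gives $|\lambda|\le1$. This makes $w=O(\eps)$, a contradiction. Thus $\langle e,f\rangle\ge0$.

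Apply this first with $f=\ell_b(s_b)$, for each $b\in B'$. Then apply the symmetric argument to a down edge of $B'$ and the $A$-line $e$. This proves the first half of $(\ast)$, and the second half is identical.

\smallskip
{\em Step 2: a path of balanced fields.} Define operators on $\Lambda^2\R^4$ by
$$N_aG=\langle h_a,G\rangle g_a-\langle g_a,G\rangle h_a,\qquad
N_bG=\langle g_b,G\rangle h_b-\langle h_b,G\rangle g_b.$$
They lie in the $15$-dimensional space of {\em skew} operators, those with $\langle NG,G\rangle=0$ for all $G$. In the model case, $N_a\ell_B(t)=\ell_A(t)$ and $N_b\ell_A(t)=\ell_B(t)$.

Let $N_A$ and $N_B$ be centerpoints of $\{N_a\}$ and $\{N_b\}$. Then $N_AN_B$ is within $O(\eps)$ of a projection of rank two onto the span of the $\ell_A(t)$. Its spectral projection for the eigenvalues near $1$ is therefore real, of rank two, and within $O(\eps)$ of the model projection. Call its image $V$. For $-2\le t\le2$, let $E_t\in V$ be the image of $\ell_A(t)$, and put $F_t=N_BE_t$.

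The alternating form $\langle G,N_BG'\rangle$ is nonzero on the plane $V$, as it is in the model case. Moreover $N_AF_t\in V$ and
$$\langle E_t,N_BN_AF_t\rangle=-\langle F_t,N_AF_t\rangle=0.$$
So $N_AF_t$ is a multiple of $E_t$.

The lines $N_aF_t$ and $N_bE_t$ are positive multiples of tangents of slope $t+O(\eps)$. Their slopes define a field that depends continuously on $t$. For this field, the pairing in $(\ast)$ has the sign of $H_t(N_a,N_b)$, where $H_t$ is the bilinear form
$$H_t(N,N')=\langle NF_t,N'E_t\rangle.$$
By skewness, $H_t(N_a,N_B)=0$ and $H_t(N_A,N_b)=0$. The centerpoint property now shows that, for each $a$, at least $r/16$ points $b$ satisfy $H_t(N_a,N_b)\ge0$. Likewise, for each $b$, at least $r/16$ points $a$ satisfy $H_t(N_a,N_b)\le0$.

\smallskip
{\em Step 3: classes that are regular for all $t$.} Apply the partition theorem to $\{N_a\}$ and to $\{N_b\}$ with $s=\lfloor r/K\rfloor$, for a large constant $K$. Intersecting with a large cube if necessary, we get classes $A_i$ and $B_j$ inside relatively open polytopes $\Delta_i$ and $\Delta'_j$ with $O(1)$ vertices. Fix a point $b_j$ in each $B_j$. Call $(i,j)$ {\em regular at $t$} if $H_t$ has constant sign, possibly zero, on $A_i\times B_j$.

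Suppose that $H_t(v,\cdot)$ has constant sign on $\Delta'_j$ for every vertex $v$ of $\Delta_i$, and that $H_t(\cdot,N_{b_j})$ has constant sign on $\Delta_i$. Then $(i,j)$ is regular, by bilinearity. So for every $t$ there are only $O(K^{2-1/15})$ irregular pairs. Fix $K$ so that the irregular pairs always contain at most $2^{-11}r^2$ elements of $A\times B$.

\smallskip
{\em Step 4: a sweep.} Call a class $X$ {\em up at $t$} if it contains a path of up edges, increasing in $x$, with at least $\sqrt{|X|}$ vertices. Define {\em down at $t$} likewise. Both conditions are closed in $t$. Every class satisfies at least one of them, by the Erd\H{o}s--Szekeres argument: label each point by the lengths of the longest up path and the longest down path ending there, and observe that the labels are distinct.

Suppose that for some $t$ there is a regular pair with $H_t\ge0$, $A_i$ up and $B_j$ down, or one with $H_t\le0$, $A_i$ down and $B_j$ up. Then $(\ast)$ and general position give the desired join. Assume that this never happens.

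Let $U_A(t)$ and $D_A(t)$ be the fractions of the points of $A$ that lie in up classes and in down classes, and define $U_B(t)$ and $D_B(t)$ similarly. Suppose $D_B(t)\ge31/32$. Every $a$ in an up class then has at least $r/32$ partners $b$ in down classes with $H_t(N_a,N_b)\ge0$. All these pairs lie in irregular pairs of classes, so $U_A(t)\le1/64$. Hence $D_A(t)\ge63/64$, and the symmetric argument gives $U_B(t)\le1/64$.

The set $Z=\{t\in[-2,2]:D_B(t)\ge31/32\}$ is closed and contains $2$. It is also relatively open: if $t\in Z$, then $U_B\le1/64$ at $t$, hence near $t$, and so $D_B\ge63/64$ near $t$. Thus $-2\in Z$, which forces $U_B(-2)\le1/64$. But all edges are up at $t=-2$, a contradiction.
\end{proof}

\begin{proposition}\label{lower}
There is a constant $c>0$ such that $T(P)\ge cn\log\log n$ for all $n\ge4$.
\end{proposition}
\begin{proof}
We use induction on $n$. Since $T(P)\ge n-3$, all $n$ below an absolute constant are covered by taking $c$ small.

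For large $n$, apply Lemmas \ref{narrow} and \ref{local}. In each of $\Theta(n/r)$ parts we obtain a $k$-join $H$ with $k=\Theta(\sqrt r)$. The polytope $\conv(H)$ is defined by fewer than $4k$ facet inequalities $\psi_F\le0$. By convex position, every other point of the part violates one of them. Apply Lemma \ref{cells} first to the plane cuts, and then, within each of these parts, to the functions $0$ and $\psi_F$. Together with Lemma \ref{join}, this gives
$$T(P)\ge c_1n+\sum_iT(P_i).$$
Here $c_1>0$ is an absolute constant, and the $P_i$ are $O(n/\sqrt r)$ disjoint proper subsets of $P$ that cover all but $O(n/\sqrt r)$ points.

Since $\sqrt r=\Theta(n^{1/82})$, all but $O(n^{0.998})$ points lie in sets with $|P_i|\ge n^{1/100}$. For these sets, $\log\log|P_i|\ge\log\log n-7$. By induction,
$$T(P)\ge c_1n+cn(\log\log n-8).$$
It suffices to take $c\le c_1/8$.
\end{proof}

\section{Polytopes with only small dissections}\label{secupper}

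Fix $h\ge2$ and label $2^h$ points by the integers $0,\dots,2^h-1$. A {\em node} of depth $j$ is a residue class of labels modulo $2^j$. For $j<h$, a node $\mu$ is the union of two {\em children} $\mu0$ and $\mu1$ of depth $j+1$. List the nodes of depth less than $h$ as $\mu_1,\mu_2,\dots$ in order of nondecreasing depth.

The point with label $z$ is placed at $(u,u^2,z)$, where initially $u=0$ for all points. At step $t$ we add a small number $\eps_t>0$ to the parameter $u$ of every point in the second child of $\mu_t$. At each moment the points lie on vertical lines over a parabola, which we call {\em columns}. We take $\eps_{t+1}<\eps_t/2$, so that different nodes of the same depth, once separated, occupy disjoint intervals of columns.

Just before step $t$, the node $\mu=\mu_t$ is a single column, with some parameter $u_0$. Every other node of the same depth consists of one or two columns. For a point $a\notin\mu$ with parameter $u$ at that moment, put $\kappa(a)=1/(u-u_0)$. This is the angular order of the other columns as seen from $\mu$. It also orders the other nodes of the same depth linearly.

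Two triangles {\em cross} if they span different planes and their relative interiors meet. This is an open condition on the vertices. Tetrahedra with disjoint interiors have no crossing facets.

\begin{lemma}\label{cross}
Let $\mu=\mu_t$, and let $\xi$ be a real number. Take $p,q,p',q'\in\mu$ with $p<\xi<q$ and $p'<\xi<q'$, and take $a,a'\notin\mu$. Suppose that $|\{p,q\}\cap\mu1|<|\{p',q'\}\cap\mu1|$ and $\kappa(a)>\kappa(a')$. Then, for all sufficiently small $\eps_t$, the triangles $pqa$ and $p'q'a'$ cross after step $t$.
\end{lemma}
\begin{proof}
By an affine change of the first two coordinates, assume $u_0=0$. After step $t$, the segments $pq$ and $p'q'$ pass through height $\xi$ above the points $\theta(\eps_t,\eps_t^2)$ and $\theta'(\eps_t,\eps_t^2)$, where $\theta<\theta'$ do not depend on $\eps_t$. Dilate by $1/\eps_t$ about $(0,0,\xi)$ and let $\eps_t\to0$. The triangles converge to the vertical half-planes over two rays. One ray starts at $(\theta,0)$ in direction $(\kappa(a),1)$, and the other starts at $(\theta',0)$ in direction $(\kappa(a'),1)$. These rays cross.
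\end{proof}

We choose the $\eps_t$ one after another, each small enough for all instances of Lemma \ref{cross} with half-integer $\xi$. We also require each step to preserve three open conditions: that a tetrahedron is nondegenerate, that two tetrahedra have a common interior point, and that two triangles cross. For $2^{h-1}<n\le2^h$, let $P_n$ consist of the final points with labels less than $n$.

\begin{proposition}\label{upper}
The set $P_n$ is in convex and general position. Every family $\mathcal T$ of tetrahedra with vertices in $P_n$ and disjoint interiors has at most $6nh$ members.
\end{proposition}
\begin{proof}
The points project to distinct points of a parabola, so they are in convex position. Given four points, let $\mu=\mu_t$ be the last node in the list whose two children both contain one of them. We call it their {\em last node}. After step $t$ the four points lie in four columns. Before step $t$, two of them, $p<q$, lie in the column $\mu$, and the other two lie in two further columns. The tetrahedron is thus nondegenerate before step $t$, and it stays so. This proves general position.

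If $\mu$ has depth $j$, then $q-p\ge2^j$. For a half-integer $\xi\in(0,n-1)$, let $N(\mu,\xi)$ count the members of $\mathcal T$ with last node $\mu$ and $p<\xi<q$. Then
\begin{equation}\label{sum}
|\mathcal T|\le\sum_\xi\ \sum_{j<h}2^{-j}\sum_{\operatorname{depth}\mu=j}N(\mu,\xi).
\end{equation}

Fix $\xi$. For a node $\mu$, consider the facets $pqa$ of members of $\mathcal T$ with $p,q\in\mu$, $a\notin\mu$ and $p<\xi<q$. Let $S(\mu)$ be the set of nodes of the same depth as $\mu$ that contain the apex $a$ of such a facet. For $\tau=0,1,2$, define $S_\tau(\mu)$ in the same way, using only the facets with $|\{p,q\}\cap\mu1|=\tau$.

By Lemma \ref{cross}, if $\tau<\tau'$, then each member of $S_\tau(\mu)$ precedes or equals each member of $S_{\tau'}(\mu)$. Hence
$$|S_0(\mu)|+|S_1(\mu)|+|S_2(\mu)|\le|S(\mu)|+2.$$
A member of $S(\mu0)$ is either $\mu1$ or a child of a member of $S_0(\mu)$. Arguing in the same way for $\mu1$, we get
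$$|S(\mu0)|\le2|S_0(\mu)|+1,\qquad |S(\mu1)|\le2|S_2(\mu)|+1.$$

Now consider the tetrahedra counted by $N(\mu,\xi)$, just before $\mu$ is split. Their interiors are already disjoint. Near height $\xi$, each is a wedge around the column $\mu$, so they correspond to non-overlapping intervals in the order $\kappa$. The endpoints of these intervals are columns of nodes in $S_1(\mu)$. Thus $N(\mu,\xi)\le2|S_1(\mu)|$. Combining the inequalities gives
$$N(\mu,\xi)+|S(\mu0)|+|S(\mu1)|\le2|S(\mu)|+6.$$

Let $s_j$ be the average of $|S(\mu)|$ over the nodes of depth $j$, so that $s_0=0$. Averaging the last inequality yields
$$2^{-j}\sum_{\operatorname{depth}\mu=j}N(\mu,\xi)\le2s_j-2s_{j+1}+6.$$
The sum over $j<h$ is at most $6h$. There are $n-1$ values of $\xi$, so (\ref{sum}) finishes the proof.
\end{proof}

Theorem \ref{main} leaves two questions unanswered.

\begin{pbm}
Does every convex $3$-polytope with $n$ vertices in general position have a triangulation of size $\Omega(n\log n)$? Does a superlinear lower bound hold without convex position?
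\end{pbm}

By Proposition \ref{lower}, a set with $T(P)=O(n)$ could have only $O(n/\log\log n)$ points in convex position.

\section{Maximal dissections of combinatorial cubes}

We use a product of two projective images of Klee--Minty cubes; see \cite{amezie} for this family. The aim is to place exponentially many vertices near each of about $d/2$ independent planes through one vertex.

\begin{proposition}\label{cubelower}
If $d\ge16$ is a multiple of $4$, then $f(d)\ge(2^d/d^4)^{d/2-1}$.
\end{proposition}
\begin{proof}
Write $d=2k=4r$. Fix algebraically independent positive numbers $a_1,\dots,a_k,b_1,\dots,b_k$, and let $t$ be large. Define
$$Q=\{(y_0,\dots,y_k):\ t^{-1}y_{i-1}\le y_i\le a_it\,y_{i-1}\ \ (1\le i\le k),\ \ y_0+y_k=1\},$$
with affine coordinates $y_1,\dots,y_k$. It is projectively equivalent to the Klee--Minty cube obtained by requiring $y_0=1$ instead.

A set $S\subseteq[k]$ encodes a walk $0=h_0,h_1,\dots,h_k$ whose $i$-th step is $+1$ for $i\in S$ and $-1$ otherwise. Put $a(S)=\prod_{i\in S}a_i$. The vertices of $Q$ are given by
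$$y_i(S)=\frac{a(S\cap[i])\,t^{h_i}}{1+a(S)\,t^{h_k}}.$$
As $t\to\infty$, we have $y(\emptyset)\to0$ and $y([k])\to e_k$. Call $S$ a {\em $j$-bridge of height $H$} if $h_k=0$ and the walk attains its maximum $H$ only at position $j$, where $0<j<k$. For such a set,
$$t^{-H}y(S)\ \longrightarrow\ \frac{a(S\cap[j])}{1+a(S)}\,e_j.$$
Cyclic shifts show that, for each $j$, the number of $j$-bridges is the Catalan number $C_{r-1}\ge4^{r-1}/(2r^{3/2})$.

Define $Q'$ in the same way from the $b_i$. Then $Q\times Q'$ is a combinatorial $d$-cube. Let $o$ be its vertex $(\emptyset,\emptyset)$. For each $j$, select the vertices $(S,S')$ in which $S$ and $S'$ are $j$-bridges of equal height. There are at most $r$ heights, so by the Cauchy--Schwarz inequality the number $n_j$ of these vertices satisfies
$$n_j\ge C_{r-1}^2/r\ge4\cdot2^d/d^4.$$
The unit vectors from $o$ to these vertices converge to vectors in the positive quadrant of the plane spanned by $(e_j,0)$ and $(0,e_j)$. The limits are distinct: their slopes are distinct rational functions of the parameters, because the factors $1+a(S)$ and $1+b(S')$ determine $S$ and $S'$. Select also the vertices $([k],\emptyset)$ and $(\emptyset,[k])$, whose directions converge to $(e_k,0)$ and $(0,e_k)$.

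Choose two consecutive limit vectors in each of the $k-1$ planes, and add the last two vectors. This gives a basis of $\R^d$. The linear functional equal to $1$ on this basis is less than $1$ on all the other limit vectors. For large $t$, the same is true of the actual unit vectors.

Give $o$ height $0$, each selected vertex $p$ height $\|p-o\|$, and all other vertices a very large height. Each of the bases above, together with $o$, then spans a simplex of the induced regular subdivision. Refining this subdivision gives a triangulation with at least $\prod_j(n_j-1)\ge(2^d/d^4)^{k-1}$ simplices.
\end{proof}

Passing to a prism shows that $f(d+1)\ge f(d)$, so the lower bound of Theorem \ref{cubes} follows for all $d$. The upper bound is the case $N=2^d$ of the next statement. Its proof follows Seidel's proof of the asymptotic upper bound theorem \cite{seidel}.

\begin{proposition}\label{cubeupper}
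A dissection of a $d$-polytope with $N$ vertices has size at most $2\sum_{i\le\lceil d/2\rceil}\binom Ni$.
\end{proposition}
\begin{proof}
Fix a generic direction $v$. In each simplex, the barycentric coordinates of $v$ are nonzero and add up to zero. Moving along $v$ from the barycenter of the vertices with negative coordinate, one enters the interior of the simplex. The same happens along $-v$ from the barycenter of the vertices with positive coordinate. One of these two vertex sets has at most $\lceil d/2\rceil$ elements. Since the simplices have disjoint interiors, this set and the sign determine the simplex.
\end{proof}

Thus the quantity $g(d)=(f(d)/d!)^{1/d}$, whose boundedness was the question in \cite{dst}, lies between constant multiples of $2^{d/2}d^{-3}$ and $2^{d/2}d^{-3/2}$.

\end{document}
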